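\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\co}{\mathbb{C}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\hex}{\mathrm{hex}}
\newcommand{\tri}{\mathrm{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bignorm}[1]{\bigl\|#1\bigr\|}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Short proofs of the continuum limit for Laplace and elliptic operators on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mikami, Nakamura and Tadano proved generalized norm resolvent convergence in the continuum limit for Schr\"odinger operators on general lattices, for the Laplace operator on the hexagonal lattice, and for elliptic difference operators on the square lattice. We give short, self-contained proofs of these theorems, for the same identification operators. The hexagonal case follows from the lattice case by a quadratic identity, without any band structure computation. Potentials and variable coefficients are handled together by one comparison of quadratic forms, without a discrete elliptic estimate. The rate for elliptic operators improves from $h^\alpha$, $\alpha<1$, to $h$.
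\end{abstract}

\section{Introduction}

Nakamura and Tadano \cite{NT} showed that Schr\"odinger operators on $h\ze^d$, suitably embedded in $L^2(\re^d)$, converge in the norm resolvent sense as $h\to0$. Their method has been carried over to Fourier multipliers \cite{CGJ1}, to Dirac and Hodge--Dirac operators \cite{CGJ2,MP} and to the half space \cite{CGJ3}. Strong convergence on several other lattices was studied in \cite{IJ}. Mikami, Nakamura and Tadano \cite{MNT} then proved norm convergence in three further settings: general lattices, the hexagonal lattice, and variable coefficients. We know of no other proof of their theorems. The purpose of this note is to prove all of them more simply.

For general lattices, the proofs in \cite{NT,MNT} estimate the aliasing sums that represent the identification operator $J_h$ and its adjoint in the Fourier space. We first compare the resolvents through the plain sampling $S$ of band-limited functions, for which no aliasing occurs. It then suffices to observe that $J_hS$ is a Fourier multiplier.

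For the hexagonal lattice, \cite[Section~4]{MNT} diagonalizes a $2\times2$ and a $3\times3$ matrix symbol and matches the expansions of their eigenvectors. We use instead that, for the hexagonal Laplace operator $H$, the operator $H-h^2H^2/6$ is a direct sum of two ordinary lattice Laplace operators. The rest of the argument is the relation $e_1+e_2+e_3=0$ between the three edge vectors.

For variable coefficients, the key step of \cite{MNT} is an $H^2$ estimate for the difference operator, uniform in $h$ \cite[Lemma~5.2]{MNT}. We do not need it. The difference of the two quadratic forms can be arranged so that all second derivatives fall on the solution of the continuum equation. The same computation covers Schr\"odinger operators on general lattices.

Several ingredients come from earlier work. The comparison of symbols in Lemma~\ref{lem-free}, the commutator bound of Lemma~\ref{lem-comm}, and the treatment of $V$ through its relative boundedness and the commutator with $V^{-1}$ are from \cite{NT}. We reprove what we use. Sampling is the Whittaker--Shannon construction; see \cite{Ni} for a recent use in a continuum limit. The square of the hexagonal adjacency operator is classically known to live on two triangular lattices. This underlies the band formula of \cite{Wa} and is used for unique continuation in \cite{BFJ}. Comparing forms rather than operators is the idea of Strang's lemma \cite[Theorem~4.1.1]{Ci} and of quasi-unitary equivalence \cite{PS}, and writing differences as averaged derivatives is standard in numerical analysis \cite{JS}. Lemma~\ref{lem-apriori} combines a separation inequality of Everitt--Giertz type \cite{EG} with Nirenberg's difference quotients \cite[Section~6.3]{Ev}.

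The results are stated in Section~2, with the same numbers as in the arXiv version of \cite{MNT}. Section~3 treats the Laplace operator on a general lattice, and Section~4 the hexagonal lattice. Potentials and variable coefficients are the subject of Section~5.

\section{Main results}

Constants $C,c>0$ are independent of $h$, and $O(h^2)$ stands for an operator of norm at most $Ch^2$. Inner products are antilinear in the first argument. A function on $\re^d$ and its restriction to a lattice are denoted by the same letter.

\subsection{Lattices and Laplace operators}

Let $\Lambda\subset\re^d$ be a lattice whose unit cell has volume $\omega$. A connected, translation invariant graph of finite degree on $\Lambda$ is given by edge vectors $\pm f^1,\dots,\pm f^K$ that generate $\Lambda$ as a group. Fix weights $\mu_1,\dots,\mu_K>0$. We give $\ell^2(h\Lambda)$ the norm $\norm{v}^2=\omega h^d\sum_x|v(x)|^2$ and set
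\[
H_{0,h}v(x)=h^{-2}\sum_{j=1}^K\mu_j\bigl(2v(x)-v(x+hf^j)-v(x-hf^j)\bigr).
\]
The limit operator is $H_0=-\sum_j\mu_j(f^j\cdot\partial)^2$, with domain $H^2(\re^d)$.

\subsection{Continuum limit on general lattices}

The isometry $J_h:\ell^2(h\Lambda)\to L^2(\re^d)$ of \cite{MNT} is recalled in Subsection~\ref{subsec-J}. It depends on a function $\varphi$, and all results hold for every admissible choice of $\varphi$.

\begin{thm}\label{thm-free}
Let $z\in\co\setminus\re$. Then, for all $h>0$,
\[
\bignorm{J_h(H_{0,h}-z)^{-1}J_h^*-(H_0-z)^{-1}}\le Ch^2 .
\]
\end{thm}

\begin{ass}\label{ass-V}
$V:\re^d\to\re$ is continuous, and there are constants $M$ and $c_1\ge1$ such that $V+M\ge1$, $(V+M)^{-1}$ is uniformly continuous, and
\[
V(x)+M\le c_1(V(y)+M)\quad\text{whenever }|x-y|\le1 .
\]
\end{ass}

We write $\rho_G(h)=\sup_{|x-y|\le h}|G(x)-G(y)|$ for the modulus of continuity of a function $G$, and $\rho=\rho_{(V+M)^{-1}}$. Enlarging $M$ increases neither $c_1$ nor $\rho$. Thus the normalization $V+M\ge1$, which is not made in \cite{MNT}, is no restriction.

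Let $H_h=H_{0,h}+V$, and let $H=H_0+V$ be the form sum. It is the self-adjoint extension of $(H_0+V)|_{C_c^\infty}$ used in \cite{MNT}.

\begin{thm}\label{thm-pot}
Under Assumption~\ref{ass-V}, for $z\in\co\setminus[\inf V,\infty)$ and $0<h\le1$,
\[
\bignorm{J_h(H_h-z)^{-1}J_h^*-(H-z)^{-1}}\le C(h+\rho(h)).
\]
In particular, the left side tends to $0$ as $h\to0$.
\end{thm}

\begin{cor}\label{cor-spec}
Under Assumption~\ref{ass-V}, the Hausdorff distance between $\sigma((H_h+M)^{-1})$ and $\sigma((H+M)^{-1})$ is at most $C(h+\rho(h))$ for $0<h\le1$.
\end{cor}

\begin{rem}
In the arXiv version of \cite{MNT} the corollary is written for $\sigma(H_h)$ and $\sigma(H)$. It has to be read for the resolvents, as in \cite{NT}, because for $V=0$ only one of these two sets is bounded.
\end{rem}

\subsection{The hexagonal lattice}

Let $e_1=(1/2,\sqrt3/2)$, $e_2=(1/2,-\sqrt3/2)$, $e_3=(-1,0)$, and let $\Gamma$ be the lattice generated by the differences $e_j-e_k$. The hexagonal lattice is
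\[
\Lambda_h^\hex=\Lambda_h^+\cup\Lambda_h^-,\qquad \Lambda_h^+=h\Gamma,\quad \Lambda_h^-=he_3+h\Gamma,
\]
and $\ell^2(\Lambda_h^\hex)$ has the norm $\norm{v}^2=\frac{3\sqrt3}{4}h^2\sum_x|v(x)|^2$. We set
\[
H_h^\hex v(x)=h^{-2}\sum_{j=1}^3\bigl(v(x)-v(x\pm he_j)\bigr)\quad\text{for }x\in\Lambda_h^\pm,
\qquad H_0^\hex=-\tfrac34\triangle .
\]
The operator $J_h^\hex$ of \cite{MNT} is recalled in Subsection~\ref{subsec-Jhex}.

\begin{thm}\label{thm-hex}
Let $z\in\co\setminus\re$. Then, for all $h>0$,
\begin{align*}
\bignorm{J_h^\hex(H_h^\hex-z)^{-1}(J_h^\hex)^*-(H_0^\hex-z)^{-1}}&\le Ch^2,\\
\bignorm{(J_h^\hex)^*(H_0^\hex-z)^{-1}J_h^\hex-(H_h^\hex-z)^{-1}}&\le Ch^2.
\end{align*}
\end{thm}

\subsection{Elliptic operators on the square lattice}

\begin{ass}\label{ass-A}
$A(x)=(a_{jk}(x))$ is a bounded, Lipschitz continuous function on $\re^d$ with values in the real symmetric matrices, and $A(x)\ge c_0>0$ for all $x$.
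\end{ass}

This includes the $C^1$ coefficients of \cite{MNT}. In this subsection $e_1,\dots,e_d$ is the standard basis. Let $D_j=-i\partial_j$ and $D_{h;j}^\pm v=\pm(ih)^{-1}(v(\cdot\pm he_j)-v)$, and define
\[
P=\sum_{j,k=1}^dD_ja_{jk}D_k+V\ \text{ on }L^2(\re^d),\qquad
P_h^\pm=\sum_{j,k=1}^dD_{h;j}^\mp a_{jk}D_{h;k}^\pm+V\ \text{ on }\ell^2(h\ze^d).
\]
The form domain of $P$ is $\{u\in H^1(\re^d)\mid |V|^{1/2}u\in L^2\}$.

\begin{thm}\label{thm-ell}
Under Assumptions~\ref{ass-V} and \ref{ass-A}, for $z\in\co\setminus[\inf V,\infty)$ and $0<h\le1$,
\[
\bignorm{J_h(P_h^\pm-z)^{-1}J_h^*-(P-z)^{-1}}\le C(h+\rho(h)).
\]
If $(V+M)^{-1}$ is Lipschitz continuous, the bound is $Ch$.
\end{thm}

In the Lipschitz case, \cite{MNT} obtains $Ch^\alpha$ for each $\alpha<1$.

\section{Standard lattices}

\subsection{The Fourier transform and sampling}

Let $\Lambda'=\{\eta\mid\eta\cdot\Lambda\subset\ze\}$ be the dual lattice. Let $\Omega$ be the Brillouin zone, that is, the compact set of points at least as close to $0$ as to any other point of $\Lambda'$. Let $X=a+h\Lambda$ be a coset, with $\ell^2(X)$ normed like $\ell^2(h\Lambda)$. For $u\in L^2(\re^d)$ and $v\in\ell^2(X)$ we write
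\[
\hat u(\xi)=\int e^{-2\pi ix\cdot\xi}u(x)\,dx,\qquad
\hat v(\xi)=\omega h^d\sum_{x\in X}e^{-2\pi ix\cdot\xi}v(x).
\]
The map $v\mapsto\hat v$ is unitary from $\ell^2(X)$ onto $L^2(h^{-1}\Omega)$, with inverse $v(x)=\int_{h^{-1}\Omega}e^{2\pi ix\cdot\xi}\hat v(\xi)\,d\xi$.

Let $\chi$ be the indicator function of a ball $\{|\xi|\le\delta\}$ inside $\Omega$, and let $E$ be the Fourier multiplier on $L^2(\re^d)$ with symbol $\chi(h\xi)$. Then
\begin{equation}\label{eq-E}
\norm{(1-E)u}\le Ch^2\norm{u}_{H^2}.
\end{equation}
The \emph{sampling operator} is $Su=(Eu)|_X$. Comparing the two inversion formulas, we see that
\begin{equation}\label{eq-S}
\widehat{Su}(\xi)=\chi(h\xi)\hat u(\xi),\qquad\xi\in h^{-1}\Omega .
\end{equation}
In particular $S:L^2(\re^d)\to\ell^2(X)$ is a contraction.

Since the $f^j$ generate $\Lambda$, the function $\sum_j\sin^2(\pi f^j\cdot\xi)$ vanishes only on $\Lambda'$, and its Hessian at $0$ is positive definite. Hence
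\begin{equation}\label{eq-sin}
\sum_{j=1}^K\sin^2(\pi f^j\cdot\xi)\ge c|\xi|^2\quad\text{on any fixed compact set disjoint from }\Lambda'\setminus\{0\}.
\end{equation}

\begin{lem}\label{lem-free}
Let $z\in\co\setminus\re$. On $\ell^2(X)$ we have $(H_{0,h}-z)^{-1}=S(H_0-z)^{-1}S^*+O(h^2)$.
\end{lem}

\begin{proof}
By \eqref{eq-S}, the two operators act on $L^2(h^{-1}\Omega)$ as multiplication by $(p_h(\xi)-z)^{-1}$ and by $\chi(h\xi)(p(\xi)-z)^{-1}$, where
\[
p_h(\xi)=4h^{-2}\sum_j\mu_j\sin^2(\pi hf^j\cdot\xi),\qquad p(\xi)=\sum_j\mu_j(2\pi f^j\cdot\xi)^2 .
\]
By \eqref{eq-sin}, both $|p_h-z|$ and $|p-z|$ are at least $c(1+|\xi|^2)$ on $h^{-1}\Omega$. Taylor's formula gives $|p_h-p|\le Ch^2|\xi|^4$. So the two multipliers differ by at most $Ch^2$ where $|h\xi|\le\delta$. On the rest of $h^{-1}\Omega$ they differ by $|p_h-z|^{-1}\le C|\xi|^{-2}\le Ch^2$.
\end{proof}

\subsection{The identification operators}\label{subsec-J}

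As in \cite{MNT}, $\varphi$ is any function with the following properties.

\begin{ass}\label{ass-phi}
The function $\psi=\omega^{-1/2}\hat\varphi$ belongs to $C_c^\infty(\re^d)$, satisfies $\sum_{\eta\in\Lambda'}|\psi(\xi+\eta)|^2=1$ for all $\xi$, and has $|\psi|=1$ near $0$.
\end{ass}

The identification operator and its adjoint are
\[
J_hv(x)=\sqrt\omega\sum_{y\in h\Lambda}\varphi\Bigl(\frac{x-y}h\Bigr)v(y),\qquad
J_h^*u(y)=\frac1{\sqrt\omega\,h^d}\int\overline{\varphi\Bigl(\frac{x-y}h\Bigr)}u(x)\,dx .
\]
Both commute with translations by $h\Lambda$. Taking the Fourier transform term by term gives
\begin{equation}\label{eq-J}
\widehat{J_hv}(\xi)=\psi(h\xi)\hat v(\xi),\qquad\xi\in\re^d .
\end{equation}
As $\hat v$ is $h^{-1}\Lambda'$-periodic, Assumption~\ref{ass-phi} shows that $J_h$ is an isometry.

We take $\delta$ so small that $|\psi(\xi)|=1$ for $|\xi|\le\delta$. By Assumption~\ref{ass-phi}, $\psi$ then vanishes on the ball of radius $\delta$ around each $\eta\in\Lambda'\setminus\{0\}$. Let $U$ be the Fourier multiplier with symbol $\chi(h\xi)\psi(h\xi)$, and take $X=h\Lambda$. By \eqref{eq-S}, $\widehat{Su}$ is the periodization of $\chi(h\xi)\hat u(\xi)$, and the factor $\psi(h\xi)$ in \eqref{eq-J} removes all the translated copies. Therefore
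\begin{equation}\label{eq-JS}
J_hS=U,\qquad J_h^*U=S,\qquad UU^*=E,
\end{equation}
where the second identity follows from the first and $J_h^*J_h=1$.

\subsection{Proof of Theorem~\ref{thm-free}}

Let $R=(H_0-z)^{-1}$. Fourier multipliers commute, so \eqref{eq-JS} and \eqref{eq-E} give
\begin{equation}\label{eq-URU}
URU^*=ER=R+O(h^2).
\end{equation}
By Lemma~\ref{lem-free} and \eqref{eq-JS}, $J_h(H_{0,h}-z)^{-1}J_h^*=URU^*+O(h^2)=R+O(h^2)$. \qed

\section{Hexagonal lattice}

\subsection{The identification operator}\label{subsec-Jhex}

The triangular lattice $\Lambda_h^\tri=h(\ze e_1+\ze e_2)$ is the union of three cosets of $h\Gamma$: the sets $\Lambda_h^+$ and $\Lambda_h^-$, and the set $\Lambda_h^0=-he_3+h\Gamma$ of the centres of the hexagons. Adding any $he_j$ maps $\Lambda_h^+\to\Lambda_h^-\to\Lambda_h^0\to\Lambda_h^+$. We write functions as $(v_+,v_-)$ or $(v_+,v_-,v_0)$ accordingly. The unit cell of $\Gamma$ has area $3\sqrt3/2$, so in terms of the coset norms of Section~3,
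\begin{equation}\label{eq-norms}
\norm{v}_\hex^2=\tfrac12\bigl(\norm{v_+}^2+\norm{v_-}^2\bigr),\qquad
\norm{v}_\tri^2=\tfrac13\bigl(\norm{v_+}^2+\norm{v_-}^2+\norm{v_0}^2\bigr).
\end{equation}

Let $\Theta:\ell^2(\Lambda_h^\hex)\to\ell^2(\Lambda_h^\tri)$ extend a function to each centre by the mean of its values at the six surrounding vertices. The norm of $\Theta$ does not depend on $h$, and by \eqref{eq-norms}
\[
\Theta^*w(x)=\frac23w(x)+\frac19\sum_{j=1}^3w(x\mp he_j),\qquad x\in\Lambda_h^\pm .
\]
The operator of \cite{MNT} is $J_h^\hex=J_h^\tri\Theta$, where $J_h^\tri$ is the isometry of Subsection~\ref{subsec-J} for the triangular lattice.

We take $\delta$ small enough for both $\Gamma$ and the triangular lattice. Let $S_+,S_-,S_0$ be the sampling operators of the three cosets, and put $S^\hex=(S_+,S_-)$ and $S^\tri=(S_+,S_-,S_0)$. Then $S^\tri$ is the sampling operator of $\Lambda_h^\tri$, so \eqref{eq-JS} holds for $J_h^\tri$ and $S^\tri$.

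For operators $Y,Z$ defined on $L^2(\re^2)$ and bounded uniformly in $h$, we write $Y\approx Z$ if $\norm{(Y-Z)u}\le Ch^2\norm{u}_{H^2}$. Let
\[
M_\pm u=\frac13\sum_{j=1}^3u(\cdot\pm he_j).
\]
Because $e_1+e_2+e_3=0$, the symbol of $M_\pm$ is $1+O(h^2|\xi|^2)$. Thus $M_\pm\approx1$. Moreover $M_\pm$ commutes with $E$, so
\begin{align*}
\Theta S^\hex&=\bigl(S_+,\ S_-,\ \tfrac12S_0(M_++M_-)\bigr),\\
\Theta^*S^\tri&=\bigl(\tfrac13S_+(2+M_-),\ \tfrac13S_-(2+M_+)\bigr).
\end{align*}
Hence $\Theta S^\hex\approx S^\tri$ and $\Theta^*S^\tri\approx S^\hex$. By \eqref{eq-JS}, we obtain
\begin{equation}\label{eq-JShex}
J_h^\hex S^\hex\approx U,\qquad (J_h^\hex)^*U\approx S^\hex .
\end{equation}

\subsection{Reduction to the two sublattices}

In the rest of this section $z\in\co\setminus\re$ and $R=(H_0^\hex-z)^{-1}$.

\begin{lem}\label{lem-hex}
$(H_h^\hex-z)^{-1}=S^\hex R(S^\hex)^*+O(h^2)$.
\end{lem}

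\begin{proof}
Within this proof let $H=H_h^\hex$. Then $H=3h^{-2}(1-N)$, where $N$ is the self-adjoint contraction that averages over the three neighbours. Put
\[
B=\tfrac12(1+N)=1-\tfrac16h^2H,\qquad L=HB=\tfrac32h^{-2}(1-N^2).
\]
Since $(H-z)B-(L-z)=\frac16zh^2H$, we have
\begin{equation}\label{eq-quad}
B(L-z)^{-1}-(H-z)^{-1}=\tfrac16zh^2\,H(H-z)^{-1}(L-z)^{-1}=O(h^2).
\end{equation}

On both cosets, $N^2v(x)=\frac19\sum_{j,k}v(x+h(e_j-e_k))$. So $L$ acts on each of $\Lambda_h^\pm$ separately, as the operator $H_{0,h}$ of the lattice $\Gamma$ with edge vectors $e_j-e_k$ ($j<k$) and weights $1/6$. The corresponding limit operator is $H_0^\hex$, because $\frac16\sum_{j<k}((e_j-e_k)\cdot\xi)^2=\frac34|\xi|^2$. By Lemma~\ref{lem-free},
\[
(L-z)^{-1}v=(S_+u_+,\,S_-u_-)+O(h^2)v,\qquad u_\pm=RS_\pm^*v_\pm ,
\]
and $\norm{u_\pm}_{H^2}\le C\norm{v}$. Applying $B$ and using $M_\pm\approx1$, we get
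\begin{align*}
B(L-z)^{-1}v&=\tfrac12\bigl(S_+(u_++M_+u_-),\ S_-(M_-u_++u_-)\bigr)+O(h^2)v\\
&=\tfrac12S^\hex(u_++u_-)+O(h^2)v .
\end{align*}
By \eqref{eq-norms}, $\frac12(u_++u_-)=R(S^\hex)^*v$. The lemma now follows from \eqref{eq-quad}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-hex}}

Both $R$ and $R^*$ are bounded from $L^2$ to $H^2$. Hence $Y\approx Z$ implies
\[
YRY^*-ZRZ^*=(Y-Z)RY^*+Z\bigl((Y-Z)R^*\bigr)^*=O(h^2).
\]
We apply this to the two relations in \eqref{eq-JShex}, and write $J=J_h^\hex$, $S=S^\hex$. Together with Lemma~\ref{lem-hex} and \eqref{eq-URU}, it gives the following equalities modulo $O(h^2)$:
\begin{gather*}
J(H_h^\hex-z)^{-1}J^*=(JS)R(JS)^*=URU^*=R,\\
J^*RJ=(J^*U)R(J^*U)^*=SRS^*=(H_h^\hex-z)^{-1}.
\end{gather*}
These are the two assertions. \qed

\section{Elliptic operators: Proof of Theorems~\ref{thm-pot} and \ref{thm-ell}}

We return to a general lattice $\Lambda$ with generators $f^1,\dots,f^K$, and define the $\co^K$-valued gradients
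\[
(\nabla_hu)_j=h^{-1}\bigl(u(\cdot+hf^j)-u\bigr)\quad(h>0),\qquad(\nabla_0u)_j=f^j\cdot\partial u .
\]
For $h>0$, $\nabla_h$ acts both on $\ell^2(h\Lambda)$ and on $L^2(\re^d)$, and it commutes with $J_h$ and $J_h^*$. The norm $\norm{\nabla_0u}$ is equivalent to $\norm{\partial u}$. Let $A(x)$ be a $K\times K$ matrix satisfying Assumption~\ref{ass-A}, and put
\[
P_h=\nabla_h^*A\nabla_h+V .
\]
For $h>0$ this operator acts on $\ell^2(h\Lambda)$, with the domain of $V$. For $h=0$ it is the form sum on $L^2(\re^d)$.

The choice $A=\mathrm{diag}(\mu_j)$ gives $P_h=H_h$ and $P_0=H$. The choice $\Lambda=\ze^d$, $f^j=\pm e_j$ (the standard basis) gives $P_h=P_h^\pm$ and $P_0=P$. So both theorems are cases of the estimate
\begin{equation}\label{eq-goal}
\bignorm{J_h(P_h-z)^{-1}J_h^*-(P_0-z)^{-1}}\le C(h+\rho(h)),\qquad0<h\le1,
\end{equation}
which we now prove. Adding $M$ to $V$ and $z$, we may assume that $M=0$ and $V\ge1$. Then $P_h\ge1$, and
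\begin{equation}\label{eq-energy}
\norm{u}^2+c_0\norm{\nabla_hu}^2\le\jap{u,P_hu}\le\norm{P_hu}^2,\qquad u\in\mathcal D(P_h),\ h\ge0 .
\end{equation}

\begin{lem}\label{lem-apriori}
{\rm(i)} $\norm{Vu}\le C\norm{P_hu}$ for $u\in\mathcal D(P_h)$, uniformly in $0\le h\le1$.

{\rm(ii)} $\norm{u}_{H^2}\le C\norm{P_0u}$ for $u\in\mathcal D(P_0)$.
\end{lem}

\begin{proof}
(i) Let $\kappa=\log c_1$. Iterating Assumption~\ref{ass-V} gives $V(x)\le c_1e^{\kappa|x-y|}V(y)$ for all $x,y$. For $n\ge1$ we set
\[
W(x)=\min\Bigl\{n,\ \inf_ye^{\kappa|x-y|}V(y)\Bigr\}.
\]
Then $\min\{n,V/c_1\}\le W\le V$, and $\log W$ is $\kappa$-Lipschitz. In particular $W$ is bounded and Lipschitz, so $Wu$ lies in the form domain of $P_h$. The constants below do not depend on $n$. We have
\[
|W(x)-W(y)|\le2\sinh(\kappa|x-y|/2)\,W(x)^{1/2}W(y)^{1/2},
\]
and hence $|(\nabla_hW)_j|\le CW^{1/2}W(\cdot+hf^j)^{1/2}$ for $0\le h\le1$. The product rule $(\nabla_h(Wu))_j=W(\nabla_hu)_j+(\nabla_hW)_j\,u(\cdot+hf^j)$ therefore gives
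\[
\nabla_h(Wu)=W\nabla_hu+W^{1/2}r,\qquad\norm{r}^2\le C\norm{W^{1/2}u}^2\le C\norm{Wu}\norm{u}.
\]
Using $WV\ge W^2$ and then completing the square, we find
\begin{align*}
\operatorname{Re}\jap{Wu,P_hu}
&\ge c_0\norm{W^{1/2}\nabla_hu}^2-C\norm{r}\norm{W^{1/2}\nabla_hu}+\norm{Wu}^2\\
&\ge\norm{Wu}^2-C\norm{Wu}\norm{u}.
\end{align*}
Thus $\norm{Wu}\le\norm{P_hu}+C\norm{u}\le C\norm{P_hu}$, and we let $n\to\infty$.

(ii) By (i), $g=P_0u-Vu$ satisfies $\norm{g}\le C\norm{P_0u}$. The identity
\begin{equation}\label{eq-weak}
\jap{\nabla_0w,A\nabla_0u}=\jap{w,g}
\end{equation}
holds for $w\in C_c^\infty(\re^d)$, and so for all $w\in H^1(\re^d)$. Let $Qu=t^{-1}(u(\cdot+te)-u)$ with $|e|=1$ and $t>0$. We take $w=Q^*Qu$, which satisfies $\norm{w}\le C\norm{\nabla_0Qu}$. Since $Q(A\nabla_0u)=A(\cdot+te)\nabla_0Qu+(QA)\nabla_0u$ and $A$ is Lipschitz, \eqref{eq-weak} yields
\[
c_0\norm{\nabla_0Qu}^2\le C\norm{\nabla_0Qu}\bigl(\norm{g}+\norm{\nabla_0u}\bigr).
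\]
By \eqref{eq-energy}, the difference quotients of $\nabla_0u$ are bounded in $L^2$ by $C\norm{P_0u}$, uniformly in $t$ and $e$. This proves (ii).
\end{proof}

\begin{lem}\label{lem-comm}
If $G$ is bounded and uniformly continuous, then $\norm{GJ_h^*-J_h^*G}\le C\rho_G(h)$.
\end{lem}

\begin{proof}
Subdividing the segment from $x$ to $y$ shows that $|G(x)-G(y)|\le(1+|x-y|/h)\rho_G(h)$. The function $\Phi(x)=(1+|x|)|\varphi(x)|$ decreases rapidly. By the formula for $J_h^*$ and the Cauchy--Schwarz inequality,
\[
|(GJ_h^*u-J_h^*Gu)(y)|^2\le C\rho_G(h)^2\,h^{-d}\int\Phi\Bigl(\frac{x-y}h\Bigr)|u(x)|^2\,dx .
\]
Now multiply by $\omega h^d$, sum over $y\in h\Lambda$, and use $\sup_x\sum_{y\in\Lambda}\Phi(x-y)<\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{eq-goal}]
Let $u\in\mathcal D(P_0)$, $v\in\mathcal D(P_h)$ and $w=J_hv$. By \eqref{eq-J}, $\hat w$ is supported in $h^{-1}\supp\psi$, so $w\in H^1$. Applying \eqref{eq-sin} on $\supp\psi$, we get
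\begin{equation}\label{eq-w}
\norm{\nabla_0w}\le C\norm{\nabla_hw}=C\norm{\nabla_hv}\le C\norm{P_hv}.
\end{equation}
On $H^1(\re^d)$ we have $\nabla_h=T\nabla_0$, where $(TF)_j=\int_0^1F_j(\cdot+thf^j)\,dt$. The operator $T$ is a contraction on $L^2$, and $T-1$ and $T^*-1$ have norm at most $Ch$ from $H^1$ to $L^2$. Multiplication by $A$ is bounded on $H^1$, so
\begin{equation}\label{eq-T}
\norm{(T^*AT-A)F}\le\norm{T^*A(T-1)F}+\norm{(T^*-1)AF}\le Ch\norm{F}_{H^1}.
\end{equation}

Since $\nabla_h$ commutes with $J_h$ and $J_h^*$, we have
\[
\jap{\nabla_hv,J_h^*A\nabla_hu}=\jap{\nabla_hw,A\nabla_hu}=\jap{\nabla_0w,T^*AT\nabla_0u}.
\]
Combining this with \eqref{eq-weak}, we obtain the identity
\begin{align*}
\jap{P_hv,J_h^*u}-\jap{J_hv,P_0u}
&=\jap{Vv,(J_h^*V^{-1}-V^{-1}J_h^*)Vu}\\
&\quad+\jap{\nabla_hv,(AJ_h^*-J_h^*A)\nabla_hu}\\
&\quad+\jap{\nabla_0w,(T^*AT-A)\nabla_0u}.
\end{align*}
The first term on the right is at most $C\rho(h)\norm{P_hv}\norm{P_0u}$, by Lemmas~\ref{lem-apriori}(i) and \ref{lem-comm}. The second is at most $Ch\norm{P_hv}\norm{P_0u}$, by \eqref{eq-energy}, the bound $\norm{\nabla_hu}\le\norm{\nabla_0u}$, and Lemma~\ref{lem-comm} applied to the entries of $A$. The third obeys the same bound as the second, by \eqref{eq-w}, \eqref{eq-T} and Lemma~\ref{lem-apriori}(ii).

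Now let $R_h=(P_h-z)^{-1}$ for $h\ge0$, and take $u=R_0a$, $v=R_h^*b$ with arbitrary $a\in L^2(\re^d)$, $b\in\ell^2(h\Lambda)$. The left side of the identity becomes $\jap{b,(J_h^*R_0-R_hJ_h^*)a}$. The spectra of all $P_h$ lie in $[\inf V,\infty)$, so $\norm{P_0u}\le C\norm{a}$ and $\norm{P_hv}\le C\norm{b}$. Therefore
\[
\norm{J_h^*R_0-R_hJ_h^*}\le C(h+\rho(h)).
\]
Finally, $E=J_hSU^*$ by \eqref{eq-JS}, so $(1-J_hJ_h^*)E=0$. It follows that
\[
R_0-J_hR_hJ_h^*=(1-J_hJ_h^*)(1-E)R_0+J_h(J_h^*R_0-R_hJ_h^*).
\]
The first term is $O(h^2)$ by \eqref{eq-E} and Lemma~\ref{lem-apriori}(ii). This proves \eqref{eq-goal}, and with it Theorems~\ref{thm-pot} and \ref{thm-ell}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-spec}]
For bounded self-adjoint operators, the Hausdorff distance of the spectra is at most the norm of the difference. We apply this with Theorem~\ref{thm-pot} at $z=-M$. The spectrum of $J_h(H_h+M)^{-1}J_h^*$ is $\sigma((H_h+M)^{-1})\cup\{0\}$. Testing with a function supported at one point shows that $\sup\sigma(H_h+M)\ge ch^{-2}$. So the added point $0$ lies within $Ch^2$ of $\sigma((H_h+M)^{-1})$.
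\end{proof}

\end{document}
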